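\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\bmu}{\boldsymbol\mu}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The fractional Hadamard formula on Lipschitz domains}
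\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Hadamard formula for the best constants in the subcritical embeddings $W^{s,q}_0(\Om)\subset L^p(\Om)$, for all $s\in(0,1)$, all $q\in(1,\infty)$ and all bounded Lipschitz open sets $\Om\subset\R^N$. This covers the first eigenvalue and the torsional rigidity of the fractional $q$-Laplacian. Djitte, Fall and Weth had obtained the formula for $q=2$ and sets of class $C^{1,1}$. Part of the result is that, for a minimizer $u$, the quotient $u/\delta^s$ has a positive nontangential limit at almost every boundary point. We also obtain a fractional Pohozaev identity on Lipschitz sets. The main step is an entropy estimate which shows that the shape derivative does not charge null sets of the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $s\in(0,1)$, $q\in(1,\infty)$, and let $\Om\subset\R^N$, $N\ge1$, be a bounded open set. We write
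\[
K(z)=|z|^{-N-sq},\qquad Du(x,y)=u(x)-u(y),\qquad [u]^q=\iint_{\R^{2N}}|Du|^qK(x-y)\,dx\,dy,
\]
and we let $W^{s,q}_0(\Om)$ be the completion of $C_c^\infty(\Om)$ for the norm $[\,\cdot\,]$. We study how the best Sobolev constant
\[
\lambda(\Om)=\lambda_{s,q,p}(\Om):=\inf\bigl\{[u]^q: u\in W^{s,q}_0(\Om),\ \|u\|_{L^p(\Om)}=1\bigr\}
\]
depends on $\Om$. Here $1\le p<\frac{Nq}{N-sq}$ if $sq<N$, and $1\le p<\infty$ otherwise. By compactness of the embedding, the set $\cM$ of nonnegative minimizers is not empty. Its elements are weak solutions of
\[
Lu=\lambda(\Om)u^{p-1}\quad\text{in }\Om,\qquad u=0\quad\text{in }\R^N\setminus\Om,
\]
where $L$ is the fractional $q$-Laplacian,
\[
\langle Lu,\varphi\rangle=\iint_{\R^{2N}}J(Du)\,D\varphi\,K(x-y)\,dx\,dy,\qquad J(t)=|t|^{q-2}t .
\]
The choices $p=1$ and $p=q$ give the torsion problem and the first eigenvalue.

From now on $\Om$ is \emph{Lipschitz}: near each boundary point it is, after a rotation, the region above a Lipschitz graph. We denote by $\sigma$ the surface measure, by $\nu$ the interior unit normal, and by $\delta$ the distance to $\R^N\setminus\Om$. We consider deformations
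\begin{equation}\label{deform}
\Phi_\e=\id+\e X+R_\e,\qquad X:\R^N\to\R^N\text{ Lipschitz},\quad R_0=0,\quad \Lip(R_\e)=o(\e)\ \text{ as }\e\to0 .
\end{equation}
For $\xi\in\de\Om$, the symbol $(u/\delta^s)(\xi)$ stands for the \emph{nontangential limit}, that is, the limit of $u(x)/\delta(x)^s$ as $x\to\xi$ in $\Om$ with $|x-\xi|/\delta(x)$ bounded. Finally, we put
\begin{equation}\label{kappa}
\kappa=2s(q-1)\,\frac{\pi^{\frac{N-1}2}\Gamma(\frac{1+sq}2)}{\Gamma(\frac{N+sq}2)}\int_0^1\frac{(1-\theta^s)^{q-2}\,\theta^{s-1}}{(1-\theta)^{sq}}\log\frac1\theta\,d\theta\ \in(0,\infty).
\end{equation}
The main result of the paper reads as follows.

\begin{theorem}\label{main}
Let $\Om$ be a bounded Lipschitz open set. For every $u\in\cM$, the nontangential limit $u/\delta^s$ exists and is positive $\sigma$-a.e.\ on $\de\Om$, and it belongs to $L^q(\de\Om)$. For every family \eqref{deform}, the function $\theta(\e)=\lambda(\Phi_\e(\Om))$ has a right derivative at $0$, given by
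\begin{equation}\label{hadamard}
\de_+\theta(0)=\min\Bigl\{\kappa\int_{\de\Om}(u/\delta^s)^q\,X\cdot\nu\,d\sigma\ :\ u\in\cM\Bigr\}.
\end{equation}
\end{theorem}

If $q=2$ and $[u]^2$ is multiplied by the usual normalizing factor $c_{N,s}/2$, then $\kappa$ becomes $\Gamma(1+s)^2$. Replacing $\e$ by $-\e$ shows that the left derivative is the maximum of the same set. Hence we have the following consequence.

\begin{corollary}
If $\cM=\{u\}$, then $\theta$ is differentiable at $0$, and $\theta'(0)=\kappa\int_{\de\Om}(u/\delta^s)^qX\cdot\nu\,d\sigma$.
\end{corollary}

The first fractional Hadamard formula is due to Dalibard and G\'erard-Varet \cite{DG}, for $q=2$, $p=1$, $s=\frac12$ and smooth planar domains. Djitte, Fall and Weth \cite{DFW1} proved \eqref{hadamard} for $q=2$ and sets of class $C^{1,1}$. In \cite{DFW2} they treated simple higher eigenvalues and extended the Pohozaev identity of Ros-Oton and Serra \cite{RS} to Lipschitz vector fields, again on $C^{1,1}$ sets. For $q\ne2$, the closest result is a recent Pohozaev identity of Ortega \cite{Ort}. It holds for bounded solutions with locally Lipschitz nonlinearity on $C^2$ sets, provided $s>\frac12-\frac1q$, and it yields \eqref{hadamard} under these restrictions.

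The proofs in \cite{RS,DFW1,DFW2,Ort} use the continuity of $u/\delta^s$ up to the boundary (see \cite{IMS2,IM} for $q\neq2$), which fails on Lipschitz sets. On such sets, and for $q=2$, Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR} recently proved uniform $L^2$ bounds for $u/\delta^s$ on the surfaces $\{\delta=t\}$. These bounds do not by themselves give a trace, and they do not prevent $(u/\delta^s)^2$ from concentrating on a null set as $t\to0$. To our knowledge, Theorem \ref{main} is new on Lipschitz sets even for $q=2$. Note that \eqref{deform} makes the perturbation small in the Lipschitz norm. For Lipschitz perturbations which are only uniformly small, the formula can fail already for the Laplacian \cite{KT}.

Our second result is the Pohozaev identity behind Theorem \ref{main}. For a Lipschitz field $X$, let
\[
K_X(x,y)=\Bigl[\dv X(x)+\dv X(y)-(N+sq)\frac{(x-y)\cdot(X(x)-X(y))}{|x-y|^2}\Bigr]K(x-y).
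\]
If $f\in C(\R)$, $F(t)=\int_0^tf$, and $u\in W_0^{s,q}(\Om)\cap L^\infty(\Om)$ solves $Lu=f(u)$ in $\Om$, we set
\begin{equation}\label{defT}
T_u(X)=\iint_{\R^{2N}}|Du|^qK_X\,dx\,dy-q\int_\Om F(u)\dv X\,dx .
\end{equation}
We call $u$ \emph{stationary} if $T_u(X)=0$ for all $X\in C_c^\infty(\Om;\R^N)$.

\begin{theorem}\label{poho}
Let $\Om$ be a bounded Lipschitz open set, and let $u$ be a stationary solution as above, possibly changing sign. Then $u/\delta^s$ exists $\sigma$-a.e.\ and belongs to $L^q(\de\Om)$, and
\begin{equation}\label{pohoid}
T_u(X)=\kappa\int_{\de\Om}|u/\delta^s|^q\,X\cdot\nu\,d\sigma\qquad\text{for every Lipschitz field }X.
\end{equation}
\end{theorem}

Stationarity is necessary for \eqref{pohoid}. It holds for minimizers, and for every bounded solution if $q=2$ and $f$ is locally Lipschitz (Remark \ref{stat}). We do not decide whether every bounded solution is stationary when $q\ne2$. This is not needed for Theorem \ref{main}.

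We now describe the proof. If $w$ is the torsion function, monotonicity with respect to the domain shows that $T_w$ is a measure on $\de\Om$. Once this measure is known to be absolutely continuous, a blow-up argument identifies its density, and other solutions are handled by comparison with $w$. For the Laplacian, absolute continuity comes from Dahlberg's theorem and the Rellich identity \cite{Dah,JK}. We argue differently. We first show that $\de\Om$ has a tangent plane almost everywhere \emph{with respect to $T_w$}. Comparison with touching domains, in the spirit of \cite{DJ}, then reduces the problem to a periodic graph of small slope. There the minimal energy is a convex function of the graph. This is a form of the displacement convexity found for one-dimensional fronts in \cite{Alb,CCELM}. We combine it with a second order upper bound and with invariance under translations, and so bound the entropy of the measure by a Carleson sum. The link between such sums and absolute continuity is familiar from \cite{FKP}.

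Section \ref{s2} contains boundary estimates, a compactness lemma and a Liouville theorem. In Section \ref{s3} we introduce the boundary measures and state the entropy estimate, Proposition \ref{key}. Absolute continuity is deduced in Section \ref{s4}, and the theorems are proved in Section \ref{s5}. Section \ref{s6} contains the proof of Proposition \ref{key}. The constant $\kappa$ is computed in the appendix.

\section{Notations and preliminary results}\label{s2}

We write $d=N-1$, $x=(x',x_N)$, $h(x)=(x_N)_+^s$ and $h_\nu(x)=(x\cdot\nu)_+^s$. The notation $a\approx b$ means $C^{-1}b\le a\le Cb$. The \emph{torsion function} $w_G\in W_0^{s,q}(G)$ of a bounded open set $G$ solves $Lw_G=1$ in $G$. We measure the size of $u$ near $\xi$ by
\[
t_u(\xi,r)=\int_{\R^N}\frac{|u(y)|^{q-1}\,dy}{(r+|y-\xi|)^{N+sq}},\qquad m_u(\xi,r)=\bigl(r^{sq}t_u(\xi,r)\bigr)^{\frac1{q-1}},\qquad \Theta_u(\xi,r)=\Bigl(\frac{m_u(\xi,r)}{r^s}\Bigr)^q,
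\]
and we omit $\xi$ if $\xi=0$. Note that $\Theta_u=m_ut_u$. These quantities change by a bounded factor if $r$ is doubled or $\xi$ is moved by $O(r)$. We use the following known facts. In them, all functions have finite $t_u$ and are of class $W^{s,q}$ near the closure of the set where an equation is imposed.

\begin{itemize}
\item[(P1)] If $Lu\le Lv$ in a bounded open set $O$ and $(u-v)_+\in W_0^{s,q}(O)$, then $u\le v$. If $\tilde u=u$ near $\overline O$, then
\[
L\tilde u(x)=Lu(x)+2\int\bigl[J(u(x)-\tilde u(y))-J(u(x)-u(y))\bigr]K(x-y)\,dy\quad\text{in }O.
\]
See \cite[Section 2]{IMS1}.
\item[(P2)] If $u\ge0$ and $Lu\le A^{q-1}$ in $B_1$, then $\sup_{B_{1/2}}u\le C(\|u\|_{L^q(B_1)}+m_u(1)+A)$. If $|Lu|\le A^{q-1}$ in $B_1$, then $\|u\|_{C^\alpha(B_{1/2})}\le C(\|u\|_{L^\infty(B_1)}+m_u(1)+A)$ for some $\alpha>0$; see \cite{DKP,Coz}. If $A=0$, one can take any $\alpha<\min\{1,\frac{sq}{q-1}\}$, and so some $\alpha>s$; see \cite{BLS,GL}.
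\item[(P3)] If $G$ is a ball or an annulus, then $w_G\approx\dist(\cdot,G^c)^s$; see \cite{IMS1,DQ}. Moreover, $Lh=0$ in $\{x_N>0\}$, weakly and pointwise \cite{IMS1}.
\item[(P4)] Continuous weak solutions of $Lu=0$ are viscosity solutions \cite{KKL}. That is, suppose $\varphi\in C^2(B_r(x_0))$ touches $u$ from above at $x_0$ and $\nabla\varphi(x_0)\ne0$. Then the function $\varphi_r$ equal to $\varphi$ in $B_r(x_0)$ and to $u$ elsewhere satisfies $L\varphi_r(x_0)\le0$.
\end{itemize}
We also recall that a function in $W^{s,q}(\R^N)$ vanishing outside a bounded Lipschitz set $O$ lies in $W_0^{s,q}(O)$, as one sees by local translations and mollification.

Let $\phi:\R^d\to\R$ satisfy $\phi(0)=0$ and $\Lip\phi\le M$, and put $\Om_\phi=\{x_N>\phi(x')\}$. By a \emph{solution in $B_R$} we mean a function $u\in W^{s,q}(B_R)\cap L^\infty(B_R)$ with $t_u<\infty$, which vanishes in $B_R\setminus\Om_\phi$ and satisfies $Lu=f$ in $B_R\cap\Om_\phi$ for some bounded $f$. It is \emph{positive} if $u\ge0$ in $\R^N$, $u\not\equiv0$ and $f\ge0$. It is \emph{entire} if it is a solution in every ball, with $f=0$. The constants in the next lemma depend on $N,s,q,M$.

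\begin{lemma}\label{basic}
Let $v$ be a positive solution in $B_{8r}$.
\begin{itemize}
\item[(i)] If $B\subset\Om_\phi\cap B_r$ is a ball of radius at least $\theta r$, then $v\ge c_\theta\,t_v(r)^{\frac1{q-1}}w_B$. Moreover, $t_v(2r)\le(1-c)\,t_v(r)$.
\item[(ii)] Let $u$ be a solution in $B_{8r}$ for the same $\phi$, with $|u|\le v$. If the right-hand sides of $u$ and $v$ are bounded in modulus by $t_v(r)$, then
\[
\sup_{B_{4r}}v\le Cm_v(r),\qquad\iint_{B_{2r}\times B_{2r}}|Du|^qK\le Cr^N\Theta_v(r).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $r=1$ and $t_v(1)=1$.

(i) For $a,b\ge0$ we have $J(a-b)-J(a)\le Ca^{q-1}-cb^{q-1}$. By (P1), the function $\tau w_B+v1_{(2B)^c}$ therefore satisfies
\[
L(\tau w_B+v1_{(2B)^c})\le C\tau^{q-1}-c\,I_B\quad\text{in }B,\qquad I_B:=\int_{(2B)^c}\frac{v^{q-1}\,dy}{(1+|y|)^{N+sq}} .
\]
Hence $v\ge cI_B^{1/(q-1)}w_B$. The same holds for a fixed small ball $B'\subset\Om_\phi$ centered at $4e_N$, and $2B\cap2B'=\emptyset$. If $I_B<\frac12$, then $I_{B'}\ge\frac12$, so $v\ge cw_{B'}$. In either case $I_B\ge c$, which gives the first claim. In particular $v\ge c$ on a ball of fixed radius in $B_1$, and thus $t_v(1)-t_v(2)\ge c$.

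(ii) Testing the equation with $\varphi\min\{v/\tau,1\}$, where $\varphi\ge0$, and letting $\tau\to0$, we get $Lv\le1$ in all of $B_8$. Since $\int_{B_6}v^{q-1}\le C$, (P2) on small balls gives
\[
\sup_{B_a}v\le C(b-a)^{-C}\Bigl(1+\bigl(\sup_{B_b}v\bigr)^{1/q}\Bigr)\qquad\text{for }4\le a<b\le6.
\]
Young's inequality and the usual iteration yield $\sup_{B_4}v\le C$. The energy bound is the Caccioppoli inequality, obtained by testing with $u\eta^q$ for a cut-off function $\eta\in C_c^\infty(B_3)$.
\end{proof}

The barrier in (i) also shows that nontrivial nonnegative supersolutions are strictly positive where the equation holds.

\begin{lemma}\label{compact}
Let $R_k\to\infty$. Let $u_k$, $v_k$ be solutions in $B_{R_k}$ for the same $\phi_k$, with $\Lip\phi_k\le M$. Suppose that $v_k$ is positive, $|u_k|\le v_k$, $m_{v_k}(1)\approx1$, and that the right-hand sides tend to zero uniformly. Then, along a subsequence, $\phi_k\to\phi$ locally uniformly, and there is an entire solution $U$ for $\phi$ with the following properties. We have $u_k\to U$ boundedly and in $W^{s,q}$ on every ball, and locally uniformly in $\Om_\phi$. Moreover,
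\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{k\to\infty}\int_{B_R^c}|u_k|^{q-1}K(y)\,dy=0 .
\end{equation}
In particular $m_{u_k}(r)\to m_U(r)$ for all $r>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(i), $t_{v_k}(R)\le CR^{-\gamma}$ for $1\le R\le R_k/8$ and some $\gamma>0$. This gives \eqref{tight}. By Lemma \ref{basic}(ii) and (P2), a subsequence converges to some $U$ a.e., boundedly and weakly in $W^{s,q}$ on every ball, and locally uniformly in $\Om_\phi$. The functions $J(Du_k)K^{1-1/q}$ converge weakly in $L^{q/(q-1)}(B_R\times B_R)$, so $U$ is an entire solution.

Let $0\le\eta\in C_c^\infty(B_R)$. Then $\langle Lu_k,\eta u_k\rangle\to0=\langle LU,\eta U\rangle$. We write
\[
D(\eta u_k)=\tfrac12(\eta(x)+\eta(y))Du_k+\tfrac12(u_k(x)+u_k(y))D\eta .
\]
The last term, multiplied by $K^{1/q}$, converges strongly in $L^q(B_R\times B_R)$. The contribution of the pairs outside $B_R\times B_R$ converges by \eqref{tight}. Hence $\iint_{B_R\times B_R}(\eta(x)+\eta(y))|Du_k|^qK$ converges to the same expression for $U$. Together with a.e.\ convergence, this gives strong convergence.
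\end{proof}

The next lemma is closely related to the boundary estimates in \cite{IMS2,IM,Nys}. We give a direct proof.

\begin{lemma}\label{liouville}
Let $U$ be an entire solution for $\phi=0$. If $U$ is positive, or if $|U|\le Ch$, then $U$ is a multiple of $h$.
\end{lemma}

\begin{proof}
\emph{Step 1. Positive solutions satisfy $U\le Ch$.} Let $G=\{1<|x+e_N|<4\}$. If $m_U(1)=1$, then $U\le C$ in $B_2$, and $L(U1_{B_2})\le C$ in $B_1\cap\{x_N>0\}$. Also $w_G\ge c$ in $(B_2\setminus B_1)\cap\{x_N>0\}$. So $U\le Cw_G$ in $B_1$. By (P3) and scaling,
\[
U(x',x_N)\le Cx_N^s\,\Theta_U((x',0),r)^{1/q}\qquad\text{for }0<x_N<r .
\]
For $r\ge|x'|+2$ we have $\Theta_U((x',0),r)\le C\Theta_U(r)\le CU(e_N)^q$, by Lemma \ref{basic}(i) with $B=B_{r/2}(re_N/2)$. This proves the claim.

\emph{Step 2. $U$ does not depend on $x'$.} Fix a horizontal vector $z$ and $\tau>0$, and let $V=U(\cdot+z)$. By (P2) with $\alpha>s$, we have $|V-U|\le C\min\{x_N^s,x_N^{s-\alpha}\}$ for $x_N>0$. So $\varphi=(V-U-\tau)_+$ is bounded and supported in a strip $\{a\le x_N\le b\}$ with $a>0$. In this strip $U$ and $V$ are bounded in $C^\alpha$.

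Let $W=J(DV)-J(DU)$, so that $WD\varphi\ge0$. Let $\eta=\eta(x')\in[0,1]$ equal $1$ for $|x'|\le R$ and $0$ for $|x'|\ge2R$, with $|\nabla\eta|\le C/R$. Then $\iint WD(\eta\varphi)K=0$, and
\[
WD(\eta\varphi)\ge-|W|\,|D\eta|\min\{\varphi(x),\varphi(y)\}.
\]
If $y_N<0$, then $WD(\eta\varphi)\ge c\,\eta(x)\varphi(x)$. Thus $I(R)=\int_{|x'|<R}\varphi$ satisfies
\[
I(R)\le C\,I(2R)\int_{\R^N}\min\{1,|y|^{\alpha(q-1)}\}\min\{1,|y|/R\}\,K(y)\,dy .
\]
The integral tends to $0$ as $R\to\infty$, because $\alpha(q-1)+1>sq$. Since $I(R)\le CR^d$, iteration gives $\varphi=0$. As $z$ and $\tau$ are arbitrary, $U=U(x_N)$. Integrating out $x'$ and $y'$, we may now assume $N=1$.

\emph{Step 3.} Let $b=\limsup_{t\to\infty}U(t)/t^s$. For $b'>b$ the function $(U-b'h)_+$ has bounded support, so (P1) gives $U\le bh$. If $U\not\equiv0$, we may therefore assume $b>0$, after changing the sign of $U$. Choose $t_k\to\infty$ with $U(t_k)/t_k^s\to b$. By Lemma \ref{compact}, we may assume that $U_k=t_k^{-s}U(t_k\,\cdot)$ converges to a solution $U_\infty\le bh$ with $U_\infty(1)=b$. By (P3) and (P4), for small $r$,
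\[
\int_{|y-1|>r}\bigl[J(b-U_\infty(y))-J(b-bh(y))\bigr]K(1-y)\,dy\le0 .
\]
The integrand is nonnegative, so $U_\infty=bh$.

Let $0<b'<b$, and let $V_k$ equal $b'h$ on $(-\infty,2)$ and $U_k$ on $[2,\infty)$. For large $k$ we have $V_k\le U_k$ outside $(0,1)$, and $LV_k\le0$ in $(0,1)$ by (P1) and \eqref{tight}. Hence $U\ge b'h$ in $(0,t_k)$. Letting $k\to\infty$ and $b'\to b$, we conclude that $U=bh$.
\end{proof}

\section{Domain perturbation and the associated variational problem}\label{s3}

For $u\in W^{s,q}(\R^N)$ put $\cA_u(X)=\iint|Du|^qK_X$. Note that $|K_X|\le C\Lip(X)K$. For a family \eqref{deform}, a change of variables gives
\begin{equation}\label{expand}
[u\circ\Phi_\e^{-1}]^q=[u]^q+\e\cA_u(X)+o(\e)[u]^q,\qquad \det\nabla\Phi_\e=1+\e\dv X+o(\e),
\end{equation}
with errors uniform in $u$ and $x$. The following lemma is obtained as in \cite{DFW1}.

\begin{lemma}\label{envelope}
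We have $\de_+\theta(0)=\min_{u\in\cM}\bigl\{\cA_u(X)-\frac qp\lambda(\Om)\int_\Om u^p\dv X\bigr\}$.
\end{lemma}

\begin{proof}
Let $v\in W_0^{s,q}(\Om)$ with $\|v\|_{L^p}=1$. By \eqref{expand}, the Rayleigh quotient of $v\circ\Phi_\e^{-1}$ is
\[
[v]^q+\e R(v)+o(\e)[v]^q,\qquad R(v)=\cA_v(X)-\frac qp[v]^q\int|v|^p\dv X .
\]
Here $R$ is continuous and $|R(v)|\le C[v]^q$. Taking $v=u\in\cM$ gives $\theta(\e)-\theta(0)\le\e R(u)+o(\e)$. Next let $v_\e\ge0$ minimize the quotient above. Then $\theta(\e)-\theta(0)\ge\e R(v_\e)+o(\e)$ and $[v_\e]^q\to\lambda(\Om)$. By compactness of the embedding and uniform convexity, each sequence $\e_n\to0^+$ has a subsequence along which $v_{\e_n}$ converges strongly to an element of $\cM$. The claim follows.
\end{proof}

We need $\cA_u$ also for solutions which grow at infinity. If $X$ is supported in $B_{R/2}$, we set
\begin{equation}\label{renorm}
\cA_u(X)=\iint_{B_R\times B_R}|Du|^qK_X+2\int_{B_R}\int_{B_R^c}\bigl(|Du|^q-|u(y)|^q\bigr)K_X\,dy\,dx .
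\end{equation}
For $y$ outside the support of $X$ we have $K_X=\dv_x(K(x-y)X(x))$, so that $\int K_X\,dx=0$. Hence \eqref{renorm} does not depend on $R$, and it equals $\iint|Du|^qK_X$ if $u$ is bounded. We have
\[
\bigl||Du|^q-|u(y)|^q\bigr|\le C|u(x)|\,(|u(x)|+|u(y)|)^{q-1}.
\]
Therefore $\cA_{u_k}(X)\to\cA_U(X)$ in Lemma \ref{compact}, and in the situation of Lemma \ref{basic}(ii),
\begin{equation}\label{Abound}
|\cA_u(X)|\le C\Lip(X)\,r^N\Theta_v(r)\qquad\text{if $X$ is supported in }B_r .
\end{equation}
The function $\tilde u=u(\xi+r\,\cdot)/a$ satisfies
\begin{equation}\label{scale}
\cA_{\tilde u}(X)=a^{-q}r^{sq-d}\cA_u(X_{\xi,r}),\qquad X_{\xi,r}=X((\cdot-\xi)/r).
\end{equation}
In the appendix we show that
\begin{equation}\label{half}
\cA_{h_\nu}(X)=\kappa\int_{\nu^\perp}X\cdot\nu\,d\sigma\qquad\text{for }X\in C_c^\infty(\R^N;\R^N).
\end{equation}

Let $w=w_\Om$, which is bounded by comparison with a ball. It minimizes $[v]^q-q\int v$, and $T_w(X)$ is the derivative of this functional along $w\circ(\id+\e X)^{-1}$. So $T_w(X)\ge0$ if $\id+\e X$ maps $\Om$ into itself for small $\e>0$. In particular, $T_w(X)=0$ if $X$ vanishes near $\de\Om$. In a boundary chart we get $T_w(\eta e)\ge0$ for all Lipschitz $\eta\ge0$ supported in the chart and all $e$ in an open cone around $e_N$. This cone spans $\R^N$. By the Riesz theorem and a partition of unity, there is a finite vector measure $\bmu$ on $\de\Om$ such that
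\[
T_w(X)=\int X\cdot d\bmu\qquad\text{for all Lipschitz }X,
\]
and $|\bmu|\le C\,\bmu\cdot e_N$ in each chart.

We will compare $\bmu$ with the corresponding measure of a periodic problem. Let $N\ge2$, $\Sigma=[0,1)^d\times\R$ and $\T^d=\R^d/\Z^d$. For a Lipschitz function $\phi:\T^d\to(-2,2)$, let $\cI(\phi)$ be the minimum of
\[
\cE(v)=\int_\Sigma\int_{\R^N}|Dv|^q\,K(x-y)\,1_{\{\min(|x_N|,|y_N|)<4\}}\,dy\,dx
\]
among functions $v$ which are $\Z^d$-periodic in $x'$, vanish for $x_N\le\phi(x')$, and equal $1$ for $x_N\ge3$. There is a unique minimizer $v_\phi$. It satisfies $0\le v_\phi\le1$ and $\cE(v_\phi)\le C$, and $Lv_\phi=0$ in $\{\phi(x')<x_N<3\}$.

Suppose that $|\phi|\le\frac12$ and $\Lip\phi\le1$. Let $G$ be periodic, Lipschitz and supported in $\{|x_N|\le2\}$, and put $g(x')=G(x',\phi(x'))$. If $|t|\Lip G\le\frac12$, the map $\Psi_t=\id+tGe_N$ sends $\Om_\phi$ onto $\Om_{\phi+tg}$, and
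\begin{equation}\label{Kt}
\cI(\phi+tg)\le\cE(v_\phi\circ\Psi_t^{-1}).
\end{equation}
The derivative of the right-hand side at $t=0$ is linear in $G$. It is nonnegative if $g\ge0$, since $v_\phi\circ\Psi_t^{-1}$ is then a competitor for $\cI(\phi)$ when $t>0$. Hence it equals $\int_{\T^d}g\,d\mu_\phi$ for a nonnegative measure $\mu_\phi$. We also regard $\mu_\phi$ as a periodic measure on the graph of $\phi$. Taking for $G$ the periodization of $\eta$, we find
\[
\cA_{v_\phi}(\eta e_N)=\int\eta\,d\mu_\phi\qquad\text{for }\eta\in C_c^\infty(\{|x_N|<2\}).
\]
The following estimate is the main ingredient of the paper. Its proof is given in Section \ref{s6}.

\begin{proposition}\label{key}
There are $\e_0,C>0$, depending only on $N,s,q$, with the following property. If $|\phi|\le\frac12$ and $\Lip\phi\le\e_0$, then $\mu_\phi=k\,dx'$ with $\int_{\T^d}k\log k\,dx'\le C$.
\end{proposition}

\section{One-sided shape derivative computations}\label{s4}

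The aim of this section is to prove the following result.

\begin{proposition}\label{ac}
The measures $|\bmu|$ and $\sigma$ are mutually absolutely continuous.
\end{proposition}

We start with three lemmas.

\begin{lemma}\label{normal}
Let $U$ be a positive entire solution, $B$ an open ball and $e\in\R^N$. If $\cA_U(\eta e)=0$ for all $\eta\in C_c^\infty(B)$, then $e\cdot\nu=0$ at every point of $B\cap\de\Om_\phi$ where there is a tangent plane.
\end{lemma}

\begin{proof}
Let $\xi$ be such a point. By Lemmas \ref{compact} and \ref{liouville}, $U(\xi+r\,\cdot)/m_U(\xi,r)\to ah_\nu$ as $r\to0$, with $a>0$. By \eqref{scale}, $\cA_{h_\nu}(\eta e)=0$ for all $\eta\in C_c^\infty(\R^N)$. Now use \eqref{half}.
\end{proof}

\begin{lemma}\label{density}
Let $(u,\mu)=(w,|\bmu|)$, or let $(u,\mu)=(v_\phi,\mu_\phi)$ with $|\phi|\le\frac12$ and $\Lip\phi\le1$. Then
\[
\mu(B_r(\xi))\approx r^d\,\Theta_u(\xi,r)
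\]
for all points $\xi$ of $\de\Om$, respectively of the graph of $\phi$, and all $r\le r_0$. In the second case, $r_0$ and the constants depend only on $N,s,q$.
\end{lemma}

\begin{proof}
We use a boundary chart at $\xi$, and in the second case we write $T_u=\cA_u$. By Lemma \ref{basic}(i), $t_u(\xi,r)\to\infty$ uniformly as $r\to0$. So Lemma \ref{basic}(ii) applies for small $r$. For $X$ supported in $B_r(\xi)$, it gives
\begin{equation}\label{lower}
|T_u(X)-\cA_u(X)|\le C\Lip(X)\,r^Nm_u(\xi,r)=C\Lip(X)\,r^N\Theta_u(\xi,r)/t_u(\xi,r).
\end{equation}
The upper bound for $\mu$ follows from this and \eqref{Abound}, with $X=\eta e_N$ and a cut-off function $\eta$.

The rescaled function $u_{\xi,r}=u(\xi+r\,\cdot)/m_u(\xi,r)$ has a right-hand side bounded by $1/t_u(\xi,r)$. So Lemma \ref{compact} applies to it along any sequence with $r\to0$, also if $\xi$ and $\phi$ vary. For fixed $X\in C_c^\infty$, \eqref{scale} and \eqref{lower} give
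\begin{equation}\label{blow}
\cA_{u_{\xi,r}}(X)=\frac{T_u(X_{\xi,r})}{r^d\,\Theta_u(\xi,r)}+o(1).
\end{equation}
If the lower bound failed along such a sequence, we would obtain a positive entire solution $U$ with $\cA_U(\eta e_N)=0$ for all $\eta\in C_c^\infty(B_1)$. This contradicts Lemma \ref{normal}, because a Lipschitz graph has a non-vertical tangent plane almost everywhere.
\end{proof}

\begin{lemma}\label{tangent}
The boundary $\de\Om$ has a tangent plane at $|\bmu|$-almost every point.
\end{lemma}

\begin{proof}
Write $\bmu=n|\bmu|$ with $|n|=1$. By Besicovitch's theorem, $|\bmu|$-a.e.\ $\xi$ is a Lebesgue point of $n$ with respect to $|\bmu|$. Fix such a point, a vector $e\perp n(\xi)$ and $\eta\in C_c^\infty(B_R)$. By Lemma \ref{density},
\[
|T_w((\eta e)_{\xi,r})|\le C\int_{B_{Rr}(\xi)}|n-n(\xi)|\,d|\bmu|=o\bigl(r^d\Theta_w(\xi,r)\bigr).
\]
By \eqref{blow}, every limit $U$ of $w_{\xi,r}$ as $r\to0$ satisfies $\cA_U(\eta e)=0$. By Lemma \ref{normal}, the limiting Lipschitz graph has normal $\pm n(\xi)$ almost everywhere. So it is the hyperplane $n(\xi)^\perp$. Since all blow-ups of $\de\Om$ at $\xi$ coincide with this hyperplane, it is the tangent plane.
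\end{proof}

\begin{proof}[Proof of Proposition \ref{ac}]
If $N=1$, then $\de\Om$ is finite. Moreover $w\ge c\delta^s$ by (P1) and (P3), so each boundary point has positive mass by Lemma \ref{density}.

Let $N\ge2$ and $\e=\min\{\e_0,\frac1{2N}\}$. Given a unit vector $e$ and $i\in\mathbb N$, choose coordinates with $e_N=e$. Let $E_{e,i}$ be the closed set of those $\xi\in\de\Om$ for which the two cones
\[
\bigl\{x\in B_{1/i}(\xi):\ \pm(x_N-\xi_N)>\tfrac\e2|x'-\xi'|\bigr\}
\]
are contained in $\Om$ and in $\R^N\setminus\overline\Om$, respectively. Countably many of these sets cover all points with a tangent plane. They thus cover $\sigma$-almost all of $\de\Om$, and $|\bmu|$-almost all of it by Lemma \ref{tangent}.

Let $E\subset E_{e,i}\cap\overline{B_{r/16}(\xi_0)}$ be compact, with $\xi_0\in E$ and $r\le1/i$. We translate and dilate so that $\xi_0=0$ and $r=1$, and we define
\[
\phi^+(x')=\min_{\xi\in E,\,l\in\Z^d}\bigl(\xi_N+\e|x'-\xi'-l|\bigr),\qquad
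\phi^-(x')=\max_{\xi\in E,\,l\in\Z^d}\bigl(\xi_N-\e|x'-\xi'-l|\bigr).
\]
These functions are periodic, $\e$-Lipschitz and bounded by $\frac12$, and both graphs contain $E$. For $|x'|\le\frac14$ only $l=0$ matters. The cone conditions therefore give
\begin{equation}\label{touch}
\bigl(\overline{\Om_{\phi^+}}\cap\overline{B_{1/4}}\bigr)\setminus E\subset\Om,\qquad
\bigl(\overline\Om\cap\overline{B_{1/4}}\bigr)\setminus E\subset\Om_{\phi^-}.
\end{equation}
Each function $u\in\{w,v_{\phi^+},v_{\phi^-}\}$ is bounded, nonnegative, and bounded below by a positive constant on some ball outside $B_{1/4}$. By (P1), we have $c\le L(u1_{B_{1/4}})\le C$ in the intersection of its domain with $B_{1/6}$. By \eqref{touch} and interior positivity, $v_{\phi^+}\le Cw$ and $w\le Cv_{\phi^-}$ in $B_{1/4}\setminus B_{1/8}$. By comparison, both inequalities hold in $B_{1/4}$ with a larger $C$. Consequently
\[
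\Theta_{v_{\phi^+}}(\xi,\rho)\le C\Theta_w(\xi,\rho),\qquad\Theta_w(\xi,\rho)\le C\Theta_{v_{\phi^-}}(\xi,\rho)
\]
for $\xi\in E$ and small $\rho$. Lemma \ref{density} and the Besicovitch covering theorem now yield
\begin{equation}\label{sandwich}
C^{-1}\mu_{\phi^+}(E)\le|\bmu|(E)\le C\mu_{\phi^-}(E),
\end{equation}
where $C$ may depend on $E$.

If $\sigma(E)=0$, then $\mu_{\phi^-}(E)=0$ by Proposition \ref{key}, and so $|\bmu|(E)=0$. This proves $|\bmu|\ll\sigma$.

Conversely, let $Z\subset E_{e,i}$ be compact, of diameter less than $1/i$, with $\sigma(Z)>0$. Choose $\xi_0\in Z$ whose projection onto $e^\perp$ is a density point of the projection of $Z$. Let $E=Z\cap\overline{B_{r/16}(\xi_0)}$. After the dilation, the projection of $E$ covers $\{|x'|<\frac1{32}\}$ up to a set whose measure tends to $0$ with $r$. By Lemma \ref{density}, this ball has $\mu_{\phi^+}$-measure at least $c(N,s,q)>0$. The densities in Proposition \ref{key} are uniformly integrable, so $\mu_{\phi^+}(E)>0$ for small $r$. By \eqref{sandwich}, $|\bmu|(Z)>0$. Hence $\sigma\ll|\bmu|$.
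\end{proof}

\section{Proof of the main results}\label{s5}

\begin{proof}[Proof of Theorem \ref{poho}]
Let $A^{q-1}=1+\|f(u)\|_{L^\infty}$, so that $|u|\le Aw$ by comparison. Let $\xi\in\de\Om$, let $r$ be small, and let $X$ be supported in $B_r(\xi)$. We have $|F(u)|\le Cw$. So \eqref{Abound}, the estimate used in \eqref{lower}, and Lemma \ref{density} give
\[
|T_u(X)|\le C\Lip(X)\,r\,|\bmu|(B_r(\xi)).
\]
By stationarity and mollification, $T_u(X)=0$ for Lipschitz fields with compact support in $\Om$. This also holds for fields vanishing near $\overline\Om$, by \eqref{expand}.

Cover $\de\Om$ by balls $B_i=B_r(\xi_i)$, $\xi_i\in\de\Om$, with bounded overlap. Take cut-off functions supported in $B_i$, with gradients bounded by $C/r$, whose sum is $1$ near $\de\Om$. For any Lipschitz field $X$ we obtain
\[
|T_u(X)|\le C\sum_i\Bigl(\sup_{B_i}|X|+r\Lip(X)\Bigr)|\bmu|(B_i).
\]
Letting $r\to0$ gives $|T_u(X)|\le C\int|X|\,d|\bmu|$. By Proposition \ref{ac}, there is $k\in L^1(\de\Om;\R^N)$ with
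\[
T_u(X)=\int_{\de\Om}X\cdot k\,d\sigma .
\]

At $\sigma$-almost every $\xi$, the following three properties hold. There is a tangent plane, with interior normal $\nu$. The ratio $r^{-d}|\bmu|(B_r(\xi))$ has a finite positive limit as $r\to0$. And
\begin{equation}\label{leb}
r^{-d}\,T_u(X_{\xi,r})\to\int_{\nu^\perp}X\cdot k(\xi)\,d\sigma\qquad\text{for all }X\in C_c^\infty(\R^N;\R^N).
\end{equation}
Fix such a point. By Lemma \ref{density}, $\Theta_w(\xi,r)\approx1$ for small $r$. Thus Lemma \ref{compact} applies to $r^{-s}u(\xi+r\,\cdot)$ and $Ar^{-s}w(\xi+r\,\cdot)$, whose right-hand sides are $O(r^s)$. By Lemma \ref{liouville}, every sequence $r\to0$ has a subsequence along which
\begin{equation}\label{limits}
r^{-s}w(\xi+r\,\cdot)\to a_0h_\nu,\qquad r^{-s}u(\xi+r\,\cdot)\to ah_\nu,\qquad a_0>0,\ a\in\R .
\end{equation}
The second term of \eqref{defT} contributes $O(r^s)$ to the left-hand side of \eqref{leb}. So \eqref{scale} and \eqref{half} give
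\[
k(\xi)=\kappa|a|^q\nu .
\]
This determines $a$ up to its sign. The function $r\mapsto r^{-s}u(\xi+r\nu)$ is continuous and bounded, so its set of limit points at $0$ is connected. Hence $a$ does not depend on the sequence. The convergence in \eqref{limits} is locally uniform in $\{x\cdot\nu>0\}$, and $\delta(\xi+rx)/r\to(x\cdot\nu)_+$ locally uniformly. Therefore $(u/\delta^s)(\xi)$ exists and equals $a$. Since $k\in L^1$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u\in\cM$. Then $u$ is bounded, by the standard De Giorgi iteration for subcritical equations \cite[Section 3]{ILPS}, and $u>0$ in $\Om$. The expression minimized in Lemma \ref{envelope} is $T_u(X)$, with $f(t)=\lambda(\Om)t^{p-1}$. If $X\in C_c^\infty(\Om;\R^N)$, then $\id+\e X$ preserves $\Om$ for small $\e$ of either sign, and minimality gives $T_u(X)=0$. So $u$ is stationary. Theorem \ref{poho} and Lemma \ref{envelope} now give all assertions except positivity of the trace.

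Fix a ball $B$ with $\overline{2B}\subset\Om$. For small $\tau>0$, the function equal to $u$ in $B$ and to $\tau w$ elsewhere lies below $u$ in $\overline{2B}$. By (P1), it is a subsolution in $\Om\setminus\overline{2B}$. Hence $u\ge\tau w$, and so $a\ge\tau a_0>0$ in \eqref{limits}.
\end{proof}

\begin{remark}\label{stat}
A bounded solution of class $C^{1,\beta}_{\rm loc}(\Om)$ with $\beta>s$ is stationary. Indeed, for $X\in C_c^\infty(\Om;\R^N)$ and $u_\e=u\circ(\id+\e X)^{-1}$, the difference $u_\e-u$ has compact support in $\Om$ and is $O(\e)$ in $C^\beta$, hence in $W_0^{s,q}(\Om)$. By the equation, $[u_\e]^q-q\int F(u_\e)$ has derivative zero at $\e=0$, and this derivative is $T_u(X)$. If $q=2$ and $f$ is locally Lipschitz, interior Schauder estimates provide this regularity. In that case Theorem \ref{poho} extends the identities of \cite{RS,DFW2} to all bounded Lipschitz sets.
\end{remark}

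\section{Proof of Proposition \ref{key}}\label{s6}

Let $|\phi|\le\frac12$ and $\Lip\phi\le\e$, where $\e$ is small. We write $v=v_\phi$ and $\mu=\mu_\phi$. Integrals in $x'$ are taken over $\T^d$ unless stated otherwise. All constants in this section depend only on $N,s,q$, and not on $\e$.

\begin{lemma}\label{convex}
The function $\cI$ is convex. Moreover, $\cI(\phi+g)\ge\cI(\phi)+\int g\,d\mu$ for every periodic Lipschitz function $g$ with $|\phi+g|<2$.
\end{lemma}

\begin{proof}
Every minimizer $u=v_\psi$ is nondecreasing in $x_N$. Indeed, for $\tau>0$ the function $(u-u(\cdot+\tau e_N))_+$ is an admissible periodic test function for both $u$ and its translate. Subtracting the two equations shows that it vanishes.

For a competitor $u$ with values in $[0,1]$ which is nondecreasing in $x_N$, put
\[
\ell(x',a)=\inf\{x_N:u(x',x_N)>a\},\qquad 0<a<1 .
\]
For $u_1,u_2\in[0,1]$ we have $(u_1-u_2)_+^q=q(q-1)\iint_{u_2<b<a<u_1}(a-b)^{q-2}\,da\,db$. By Tonelli's theorem,
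\[
\cE(u)=2q(q-1)\int_{[0,1)^d}\int_{\R^d}\iint_{0<b<a<1}(a-b)^{q-2}\,\cK\bigl(x'-y',\ell(x',a),\ell(y',b)\bigr)\,da\,db\,dy'\,dx',
\]
where, for $z'\ne0$ and $\alpha,\beta\in(-4,4)$,
\[
\cK(z',\alpha,\beta)=\int_\alpha^\infty\int_{-\infty}^\beta K(z',x_N-y_N)\,1_{\{\min(|x_N|,|y_N|)<4\}}\,dy_N\,dx_N .
\]
We have $\de_\beta\cK=-\de_\alpha\cK=\int_{\alpha-\beta}^\infty K(z',t)\,dt$. So $\cK$ is a convex function of $\alpha-\beta$, and $\cE$ is convex in $\ell$.

The competitors in question correspond to the functions $\ell$ which are nondecreasing in $a$ and satisfy $\psi\le\ell\le3$, where $\psi$ is the graph. These conditions are preserved by convex combinations of pairs $(\psi,\ell)$. Hence $\cI$ is convex. By \eqref{Kt}, $\cI(\phi+tg)\le\cI(\phi)+t\int g\,d\mu+O(t^2)$ for small $t$ of either sign. So the convex function $t\mapsto\cI(\phi+tg)$ has derivative $\int g\,d\mu$ at $0$, and the inequality follows.
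\end{proof}

Let $\omega$ be a smooth even probability density on $\R^d$ which is positive exactly on $\{|x'|<\frac12\}$. Put $\omega_j=2^{jd}\omega(2^j\cdot)$ and $\eta_j=\omega_j*\omega_{j+1}*\cdots$. Then $\eta_j=2^{jd}\eta_0(2^j\cdot)$, where $\eta_0$ is smooth, even, positive at $0$ and supported in the closed unit ball. The periodic functions $\mu_j=\eta_j*\mu$ satisfy
\[
\mu_j=\omega_j*\mu_{j+1},\qquad\mu_j(x')\approx\Theta_v\bigl((x',\phi(x')),2^{-j}\bigr)\qquad\text{for }j\ge0 .
\]
The second relation is Lemma \ref{density} for large $j$. For the remaining $j$, both sides are comparable to $1$.

As $\e\to0$ and $r\to0$, the rescalings $v_{\xi,r}$ converge to a positive multiple of $h$, by Lemmas \ref{compact} and \ref{liouville}. The function $\Theta_h(\cdot)$ is constant. Hence the ratio $\Theta_v(\xi,r/2)/\Theta_v(\xi,r)$ lies in $[2^{-1/8},2^{1/8}]$ once $\e$ and $r$ are below constants depending on $N,s,q$. It follows that
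\begin{equation}\label{slow}
\mu_j\le C2^{|j-k|/8}\mu_k,\qquad\mu_j(x')\approx\mu_j(y')\quad\text{if }|x'-y'|\le C2^{-j}.
\end{equation}
The next lemma complements Lemma \ref{convex} by an upper bound.

\begin{lemma}\label{quadratic}
There is $c_0>0$ with the following property. Let $g_j$, $j\ge0$, be smooth periodic functions, and put
\[
b_j(x')=\sup_{|y'-x'|\le6N2^{-j}}\bigl(2^j|g_j|+|\nabla g_j|\bigr)(y').
\]
If $b_j\le c_0$ and $|\nabla(g_0+\dots+g_j)|\le c_0$ for all $j$, then $g=\sum_jg_j$ satisfies
\[
\cI(\phi+g)\le\cI(\phi)+\int g\,d\mu+C\sum_{j\ge0}2^{-j}\int b_j^2\mu_j\,dx'.
\]
\end{lemma}

\begin{proof}
Let $\rho(x)=x_N-\phi(x')$ and $\chi(t)=\min\{1,(2-2|t|)_+\}$. Put $G_j=g_j(x')\chi(2^j\rho)$ and $G=\sum_jG_j$. Where $2^{-k-1}\le|\rho|\le2^{-k}$, we have $G=g_0+\dots+g_{k-1}+G_k$. So $\Lip G\le\frac12$ if $c_0$ is small, and $G=g$ on the graph of $\phi$. The right-hand side of \eqref{Kt} is obtained from $\cE(v)$ by replacing $K$ with
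\[
K(x-y+t\,DG\,e_N)\,(1+t\de_NG(x))\,(1+t\de_NG(y)).
\]
For $|t|\le1$, the second $t$-derivative of this kernel is bounded by $CPK$, where
\[
P(x,y)=\Bigl(|\de_NG(x)|+\frac{|DG|}{|x-y|}\Bigr)\Bigl(|\de_NG(y)|+\frac{|DG|}{|x-y|}\Bigr).
\]
It is therefore enough to estimate $\int_\Sigma\int_{\R^N}|Dv|^qKP$.

Let $k\ge1$, and let $Q\subset[0,1)^d$ be a dyadic cube of side $2^{-k}$. We consider the set $\Pi_Q$ of pairs with
\[
x'\in Q,\qquad 2^{-k-1}<\max\{|x-y|,|\rho(x)|,|\rho(y)|\}\le2^{-k}.
\]
Both points of such a pair lie in the box $\widehat Q=\{x'\in3Q,\ |\rho|\le2^{-k}\}$. Let $\mu_Q$ be the value of $\mu_k$ at the center of $Q$. By Lemma \ref{basic}(ii),
\begin{equation}\label{cell}
\iint_{\Pi_Q}|Dv|^qK\le C2^{-kN}\mu_Q,\qquad|Dv|^qK\le C2^{kN}\mu_Q\quad\text{on }\Pi_Q\cap\{|x-y|\ge2^{-k-3}\}.
\end{equation}
For the finitely many largest scales, this follows instead from $0\le v\le1$ and $\cE(v)\le C$.

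Let $\bar b_j^{\,2}$ be the mean of $b_j^2$ over $3Q$. For $j\le k+1$, the Lipschitz constant of $G_j$ on $3Q\times\R$ is at most $C\bar b_j$. For $j\ge k+2$, put $a_j(x)=b_j(x')1_{\{|\rho(x)|\le2^{-j}\}}$. If $(x,y)\in\Pi_Q$ and $a_j(x)+a_j(y)\ne0$, then $|x-y|\ge2^{-k-3}$, because $\Lip\rho\le2$. Hence
\[
|\de_NG_j|\le2a_j,\qquad\frac{|DG_j|}{|x-y|}\le C2^{k-j}\bigl(a_j(x)+a_j(y)\bigr)\quad\text{on }\Pi_Q .
\]
Set $B=\sum_{j\le k+1}\bar b_j$, $A_1=\sum_{j\ge k+2}a_j$ and $A_2=\sum_{j\ge k+2}2^{k-j}a_j\le A_1$. On $\Pi_Q$ we obtain
\begin{equation}\label{Pbound}
P\le C\bigl[B^2+BA_1(x)+BA_1(y)+A_1(x)A_1(y)+(A_1A_2)(x)+(A_1A_2)(y)\bigr].
\end{equation}
All terms but the first vanish unless $|x-y|\ge2^{-k-3}$. Let $S=\sum_{j\ge k+2}2^{\frac23(k-j)}\bar b_j$. The mean of $A_1$ over $\widehat Q$ is at most $\sum_j2^{k-j}\bar b_j\le S$. The mean of $A_1A_2$ is at most
\[
\sum_{i,j\ge k+2}2^{k-\max\{i,j\}}\,2^{k-j}\,\bar b_i\bar b_j\le S^2 .
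\]
By \eqref{cell}, \eqref{slow} and the Cauchy--Schwarz inequality,
\begin{equation}\label{cellsum}
\iint_{\Pi_Q}|Dv|^qKP\le C2^{-kN}\mu_Q(B^2+S^2)\le C2^{-k}\sum_{j\ge0}\gamma_{j-k}\int_{3Q}b_j^2\mu_k\,dx',
\end{equation}
where $\gamma_i=2^{|i|/2}$ for $i\le1$ and $\gamma_i=2^{-5i/4}$ for $i\ge2$.

The remaining pairs, for which the maximum above exceeds $\frac12$, correspond to $k=0$ and $Q=[0,1)^d$. For them \eqref{Pbound} still holds, by periodicity. Only pairs with a point in $\{|\rho|\le1\}$ contribute, so the term $B^2$ is controlled by $\cE(v)\le C$. For the other terms we use $|Dv|\le1$. The kernel $K1_{\{|z|\ge1/8\}}$ is integrable, and its periodization is bounded. Since $\mu_0\approx1$, we get \eqref{cellsum} for $k=0$ as well.

Finally, we sum over $Q$ and $k$. By \eqref{slow}, the coefficient of $\int b_j^2\mu_j$ is at most
\[
C\sum_{k\ge0}2^{-k}\gamma_{j-k}2^{|j-k|/8}\le C2^{-j}.\qedhere
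\]
\end{proof}

We decompose $\phi=\sum_{j\ge0}\phi_j$, with $\phi_0=\eta_0*\phi$ and $\phi_j=(\eta_j-\eta_{j-1})*\phi$ for $j\ge1$. For $j\ge1$ we put
\[
\beta_j(x')=\sup_{|y'-x'|\le7N2^{-j}}\bigl(2^j|\phi_j|+|\nabla\phi_j|+2^{-j}|\nabla^2\phi_j|\bigr)(y').
\]

\begin{lemma}\label{carleson}
We have $\beta_j\le C\e$. Moreover, for every $m\ge1$,
\[
\sum_{j=1}^m\int\beta_j^2\mu_j\,dx'\le C\e^2(H_m+2),\qquad\text{where }H_m=\int\mu_m\log\mu_m\,dx'.
\]
\end{lemma}

\begin{proof}
For each multi-index $\alpha$ we have $2^{j(1-|\alpha|)}\de^\alpha\phi_j=2^{jd}\Lambda_\alpha(2^j\cdot)*\nabla\phi$, where the vector field $\Lambda_\alpha\in C_c^\infty$ has mean zero. For $\alpha=0$ this uses that $\eta_0$ is even. In particular $\beta_j\le C\e$.

For a dyadic cube $Q$ of side $2^{-j}$, $j\ge1$, let $c_Q=\sup_{3Q}\beta_j^2$. By the Sobolev inequality, $c_Q|Q|$ is bounded by a constant times the integral of $\sum_{|\alpha|\le d+2}|2^{j(1-|\alpha|)}\de^\alpha\phi_j|^2$ over a fixed dilate of $Q$. Let $R\subset[0,1)^d$ be a dyadic cube. We apply Plancherel's theorem to $\nabla\phi$ restricted to a fixed dilate of $R$, and obtain the usual Carleson estimate
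\[
\sum_{Q\subset R}c_Q|Q|\le C_1\e^2|R| .
\]
Let $\Xi=\sum_Qc_Q1_Q$. Expanding $\Xi^l$ and ordering the cubes by inclusion, we find $\int\Xi^l\le l!\,(C_1\e^2)^l$. Hence $\int\exp\bigl(\Xi/(2C_1\e^2)\bigr)\le2$.

For $j\le m$, the function $\mu_j$ is the convolution of $\mu_m$ with a probability measure supported in $\{|x'|\le2^{-j}\}$. Therefore $\sum_{j\le m}\int\beta_j^2\mu_j\le\int\Xi\,\mu_m$. We conclude with the inequality $ab\le a\log a+e^b$, applied to $a=\mu_m$ and $b=\Xi/(2C_1\e^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} (completed)]
Let $n\ge1$ and $z\in\R^d$ with $|z|\le2^{-n}$. A superscript $z$ denotes translation, as in $\phi^z=\phi(\cdot+z)$. The measure associated with $\phi^z$ is the translate $\mu^z$. We first estimate
\[
I_n(z)=\int(\mu_n-\mu_n^z)\,\vartheta\,dx',\qquad\vartheta=\log(\mu_n/\mu_n^z).
\]
By \eqref{slow}, $|\vartheta|\le C$, and so $I_n(z)\approx\int\vartheta^2\mu_n$.

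We apply Lemma \ref{quadratic} to $g=\phi^z-\phi$, with $g_j=\phi_j^z-\phi_j$. Its hypotheses hold if $\e$ is small. We have
\[
b_0\le C2^{-n},\qquad b_j\le C2^{j-n}\beta_j\ \ \text{for }1\le j\le n,\qquad b_j\le\beta_j+\beta_j^z\ \ \text{for }j>n .
\]
For $j>n$, \eqref{slow} gives $\mu_j\le C2^{(j-n)/4}\mu_j^z$. Thus
\begin{equation}\label{first}
\cI(\phi^z)\le\cI(\phi)+\int g\,d\mu+C2^{-n}Y_n,\qquad Y_n=2^{-n}+\sum_{j\ge1}2^{-|j-n|/2}\int\beta_j^2\mu_j\,dx'.
\end{equation}

Next let $\zeta=\tau2^{-n}\eta_n*\vartheta$, where $\tau>0$ is small. We apply Lemma \ref{quadratic} at the graph $\phi^z$, with the single term $g_n=\zeta$. Here $b_n(x')^2$ is at most $C\tau^2$ times the mean of $\vartheta^2$ over a ball of radius $C2^{-n}$ around $x'$. By \eqref{slow},
\begin{equation}\label{second}
\cI(\phi^z+\zeta)\le\cI(\phi^z)+\int\zeta\,d\mu^z+C\tau^22^{-n}I_n(z).
\end{equation}
On the other hand, Lemma \ref{convex} gives
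\begin{equation}\label{third}
\cI(\phi^z+\zeta)\ge\cI(\phi)+\int(g+\zeta)\,d\mu .
\end{equation}
Since $\int\zeta\,d(\mu-\mu^z)=\tau2^{-n}I_n(z)$, the inequalities \eqref{first}--\eqref{third} yield $\tau I_n(z)\le CY_n+C\tau^2I_n(z)$. Fixing $\tau$ small, we obtain
\[
I_n(z)\le CY_n .
\]

We now use that $\int a\log(a/b)\ge0$ for positive functions $a,b$ with the same integral. Together with $\mu_{n-1}=\omega_{n-1}*\mu_n$, this gives
\begin{align*}
H_n-H_{n-1}&\le\int(\mu_n-\mu_{n-1})\log\mu_n\,dx'
=\int_{\R^d}\omega_{n-1}(z)\int\mu_n^z\log\frac{\mu_n^z}{\mu_n}\,dx'\,dz\\
&\le\sup_{|z|\le2^{-n}}I_n(z)\le CY_n .
\end{align*}
We sum over $1\le n\le m$. We have $H_0\le C$, and the terms of $Y_n$ with $j>m$ contribute at most $C$ in total, because $\int\beta_j^2\mu_j\le C$. By Lemma \ref{carleson},
\[
H_m\le C+C\sum_{j=1}^m\int\beta_j^2\mu_j\,dx'\le C+C\e^2(H_m+2).
\]
Each $H_m$ is finite and $C$ does not depend on $\e$. So there is $\e_0>0$ such that $H_m\le C$ for all $m$ if $\e\le\e_0$. The functions $\mu_m$ are then uniformly integrable, and they converge weakly to $\mu$. Hence $\mu=k\,dx'$, and $\int k\log k\le C$ by lower semicontinuity.
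\end{proof}

\appendix
\section{}

We prove \eqref{half}. We may take $\nu=e_N$. By \eqref{renorm}, $\cA_h(X)$ is the limit of $\cA_{h_T}(X)$ as $T\to\infty$, where $h_T=\min\{h,T\}$. The latter is an absolutely convergent integral, and
\[
K_X=\dv_x\bigl(K(x-y)X(x)\bigr)+\dv_y\bigl(K(x-y)X(y)\bigr).
\]
We integrate first in $x'$ and $y'$. The horizontal derivatives drop out. We are left with the one-dimensional expression for the field $Z(t)=\int X_N(x',t)\,dx'$, multiplied by
\[
\int_{\R^d}(1+|z|^2)^{-\frac{N+sq}2}dz=\frac{\pi^{\frac{N-1}2}\Gamma(\frac{1+sq}2)}{\Gamma(\frac{N+sq}2)} .
\]
So let $N=1$. By symmetry we may restrict the integral to $y<x$, and the part with $x<\tau$ tends to $0$ with $\tau$. We integrate by parts in $\{x>\tau,\ y<x\}$. The diagonal gives no boundary term, since $q>sq$. Letting $T\to\infty$, we find
\begin{align*}
\tfrac12\cA_h(Z)={}&-Z(\tau)\int_{-\infty}^\tau|h(\tau)-h(y)|^qK(\tau-y)\,dy\\
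&-q\int_\tau^\infty\int_{-\infty}^xJ(Dh)\bigl(h'(x)Z(x)-h'(y)Z(y)\bigr)K(x-y)\,dy\,dx+o(1).
\end{align*}
We substitute $y=\theta\tau$ and $y=\theta x$, respectively. Put
\[
W(\theta)=\frac{(1-\theta^s)^{q-1}\theta^{s-1}}{(1-\theta)^{1+sq}},\qquad I(\tau)=\int_\tau^\infty Z(x)\,\frac{dx}x .
\]
The derivative of $(1-\theta^s)^q(1-\theta)^{-sq}$ is $-sqW(1-\theta^{1-s})$, and therefore
\begin{equation}\label{harm}
\int_0^1W(1-\theta^{1-s})\,d\theta=\frac1{sq}=\int_{-\infty}^0(1-\theta)^{-1-sq}\,d\theta .
\end{equation}
By \eqref{harm}, the first term above equals $-Z(\tau)\int_0^1W(1-\theta)\,d\theta$. In the second term, the coefficient of $I(\tau)$ vanishes, again by \eqref{harm}. What remains of it is $sq\int_0^1W\,(I(\theta\tau)-I(\tau))\,d\theta$. As $\tau\to0$, dominated convergence gives
\[
\tfrac12\cA_h(Z)=Z(0)\int_0^1W\Bigl(sq\log\frac1\theta-(1-\theta)\Bigr)d\theta .
\]
The function $\theta(1-\theta)W\log\frac1\theta$ vanishes at $0$ and at $1$. Subtracting its derivative from the integrand, we obtain
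\[
\tfrac12\cA_h(Z)=Z(0)\,s(q-1)\int_0^1W\,\frac{1-\theta}{1-\theta^s}\,\log\frac1\theta\,d\theta .
\]
This is \eqref{half}, with $\kappa$ as in \eqref{kappa}.

\begin{thebibliography}{99}

\bibitem{Alb} G. Alberti, \emph{Some remarks about a notion of rearrangement}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 29 (2000).

\bibitem{BLS} L. Brasco, E. Lindgren, A. Schikorra, \emph{Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case}, Adv. Math. 338 (2018).

\bibitem{CCELM} E. Carlen, M. Carvalho, R. Esposito, J. Lebowitz, R. Marra, \emph{Displacement convexity and minimal fronts at phase boundaries}, Arch. Ration. Mech. Anal. 194 (2009).

\bibitem{CFR} R. Colombo, X. Fern\'andez-Real, X. Ros-Oton, \emph{The fractional Laplacian in Lipschitz domains: Dahlberg's theorem and $L^2$-solvability}, arXiv:2607.14909.

\bibitem{Coz} M. Cozzi, \emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. 272 (2017).

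\bibitem{Dah} B. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Ration. Mech. Anal. 65 (1977).

\bibitem{DG} A.-L. Dalibard, D. G\'erard-Varet, \emph{On shape optimization problems involving the fractional Laplacian}, ESAIM Control Optim. Calc. Var. 19 (2013).

\bibitem{DJ} G. David, D. Jerison, \emph{Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals}, Indiana Univ. Math. J. 39 (1990).

\bibitem{DQ} L. Del Pezzo, A. Quaas, \emph{A Hopf's lemma and a strong minimum principle for the fractional $p$-Laplacian}, J. Differential Equations 263 (2017).

\bibitem{DKP} A. Di Castro, T. Kuusi, G. Palatucci, \emph{Local behavior of fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).

\bibitem{DFW1} S. M. Djitte, M. M. Fall, T. Weth, \emph{A fractional Hadamard formula and applications}, Calc. Var. Partial Differential Equations 60 (2021); arXiv:2002.07719.

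\bibitem{DFW2} S. M. Djitte, M. M. Fall, T. Weth, \emph{A generalized fractional Pohozaev identity and applications}, arXiv:2112.10653.

\bibitem{FKP} R. Fefferman, C. Kenig, J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. 134 (1991).

\bibitem{GL} P. Garain, E. Lindgren, \emph{Higher H\"older regularity for the fractional $p$-Laplace equation in the subquadratic case}, Math. Ann. 390 (2024).

\bibitem{ILPS} A. Iannizzotto, S. Liu, K. Perera, M. Squassina, \emph{Existence results for fractional $p$-Laplacian problems via Morse theory}, Adv. Calc. Var. 9 (2016).

\bibitem{IM} A. Iannizzotto, S. Mosconi, \emph{Fine boundary regularity for the singular fractional $p$-Laplacian}, J. Differential Equations 412 (2024).

\bibitem{IMS1} A. Iannizzotto, S. Mosconi, M. Squassina, \emph{Global H\"older regularity for the fractional $p$-Laplacian}, Rev. Mat. Iberoam. 32 (2016).

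\bibitem{IMS2} A. Iannizzotto, S. Mosconi, M. Squassina, \emph{Fine boundary regularity for the degenerate fractional $p$-Laplacian}, J. Funct. Anal. 279 (2020).

\bibitem{JK} D. Jerison, C. Kenig, \emph{An identity with applications to harmonic measure}, Bull. Amer. Math. Soc. 2 (1980).

\bibitem{KKL} J. Korvenp\"a\"a, T. Kuusi, E. Lindgren, \emph{Equivalence of solutions to fractional $p$-Laplace type equations}, J. Math. Pures Appl. 132 (2019).

\bibitem{KT} V. Kozlov, J. Thim, \emph{Hadamard asymptotics for eigenvalues of the Dirichlet Laplacian}, arXiv:1809.08580.

\bibitem{Nys} K. Nystr\"om, \emph{Boundary Harnack inequalities for the fractional $p$-Laplacian in Reifenberg flat domains}, arXiv:2610.21689.

\bibitem{Ort} A. Ortega, \emph{Boundary concentration and Pohozaev identity for the fractional $p$-Laplacian}, arXiv:2611.27394.

\bibitem{RS} X. Ros-Oton, J. Serra, \emph{The Pohozaev identity for the fractional Laplacian}, Arch. Ration. Mech. Anal. 213 (2014).

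\end{thebibliography}
\end{document}
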